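\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,booktabs}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Xt}{\tilde{\mathcal X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Logarithmic Regret in Convex Games Without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uncoupled learning dynamics can keep every player's regret logarithmic in the horizon $T$, and in finite games even bounded. These guarantees require Lipschitz continuous \emph{gradients}. For concave utilities that are only Lipschitz, the best bound known under first-order feedback is the adversarial one, $O(\sqrt T)$. We show that smoothness is not needed. We give deterministic uncoupled dynamics that observe one supergradient per round and have individual regret $O(nd\log T)$ in every $n$-player convex game with $d$-dimensional strategy sets and Lipschitz utilities. The same bound holds with no regularity assumption beyond boundedness if each utility is convex or concave in each opponent's strategy. This covers all bounded convex--concave zero-sum games. In the Euclidean setting the bound improves to $O(n\sqrt d\log(dT))$. In both settings the dependence on $d$ is optimal up to the logarithm. The dynamics need no knowledge of the horizon, the number of players, or the strength of their interaction, and they have $O(\sqrt{dT\log T})$ regret against an adversary without any switching rule. For Lipschitz games, a variant needs only $O(\log\log T)$ Newton steps per round.
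\end{abstract}

\section{Introduction}

When the players of a repeated game all have small \emph{regret}, their empirical distribution of play is close to a coarse correlated equilibrium. Against an adversary, regret of order $\sqrt T$ after $T$ rounds is unavoidable. Players who face one another can do much better. \citet{DDK} showed this for zero-sum matrix games, and \citet{DFG} obtained polylogarithmic regret in all finite games. \citet{FAL} reached $O(\log T)$ in \emph{convex games}, where each player maximizes a concave utility over a convex compact set. For finite games, regret independent of $T$ has recently been achieved \citep{LFO,ALM,SP}.

All of these results assume that utilities are \emph{smooth}, and they use the assumption in the same way: if strategies move slowly, then past gradients predict the next one. Many convex games are not smooth. A firm sells the minimum of its stock and its demand, a cautious agent evaluates the worst of several scenarios, and a congested link has a kinked latency. At a kink, an arbitrarily small move can reverse the gradient, so slow play does not make gradients predictable. Moreover, in high dimension even a single nonsmooth concave function cannot be maximized at a rate better than $1/\sqrt T$ \citep{NY}. This suggests that fast learning might be a feature of smooth games only, and leads to the following question.

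\begin{center}
\emph{Can uncoupled first-order dynamics attain near-optimal regret\\ in convex games that are not smooth?}\qquad$(\clubsuit)$
\end{center}

\subsection{Our Contributions}

We answer $(\clubsuit)$ affirmatively with an algorithm that we call \emph{lifted optimistic center of gravity} (\texttt{LOCG}). In the statement below, $O(\cdot)$ hides the range and the Lipschitz constants of the utilities.

\begin{theorem}[Detailed version in Theorem~\ref{thm:main}]\label{thm:informal}
Consider an $n$-player game with convex compact strategy sets of dimension at most $d$, in which each utility is bounded and is concave in the player's own strategy. Suppose that each utility is Lipschitz in the opponents' strategies, or else is convex or concave in each opponent's strategy. If all players follow \texttt{LOCG}, each has regret $O(nd\log T)$. Against an adversary, the same algorithm has regret $O(\sqrt{dT\log T})$.
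\end{theorem}

Thus the regret bound of \citet{FAL} survives the removal of smoothness, and we recover it as a special case (Proposition~\ref{prop:classes}). To our knowledge, no $o(\sqrt T)$ bound was known for general nonsmooth convex games under first-order feedback. Table~\ref{tab} gives a comparison. Three further results complete the picture.

\begin{itemize}
\item \emph{Optimal dependence on the dimension.} For Lipschitz games in the Euclidean norm, the regret is $O(n\sqrt d\log(dT))$. The factors $d$ and $\sqrt d$ are necessary in their respective settings (Proposition~\ref{prop:lower}).
\item \emph{Efficient updates.} For Lipschitz games, a variant attains $O(nd\log T)$ regret with $O(d^2)$ stored numbers and $O(\log\log T)$ Newton steps per round, given an $O(d)$-self-concordant barrier (Theorem~\ref{thm:newton}).
\item \emph{A guarantee for a single learner.} Against \emph{any} sequence of concave utilities, the squared path length of \texttt{LOCG} is $O(d\log T)$. Its regret is controlled by the variation of the \emph{function values}, although it never observes them (Theorem~\ref{thm:single}).
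\end{itemize}

The main idea is that a failed gradient prediction pays for itself. Suppose that two nearly equal concave functions have very different supergradients at nearly equal points. Then one of the two linearizations greatly overestimates its function, so the true regret is much smaller than the linearized regret. Earlier analyses of learning in games bound the linearized regret and discard this difference. We design the algorithm so that prediction errors are charged \emph{at the comparator}, through a penalty of slope at most $1/2$. The linearization gaps then absorb the entire nonsmooth part of the error (Lemma~\ref{lem:gap}). What remains is the squared change in function values, and this is small whenever the players move slowly.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Method & Utilities & Individual regret\\
\midrule
Gradient ascent \citep{Zin} & Lipschitz & $O(\sqrt T)$\\
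Optimistic FTRL \citep{SALS} & Smooth & $O(\sqrt n\,T^{1/4})$\\
\texttt{LRL-OFTRL} \citep{FAL} & Smooth & $O(nd\log T)$\\
\citet{LFO,ALM} & Finite games & Independent of $T$\\
\midrule
\texttt{LOCG}, uniform prior & Bounded, Assumption~\ref{ass} & $O(nd\log T)$\\
\texttt{LOCG}, Gaussian prior & Lipschitz in $\ell_2$ & $O(n\sqrt d\log(dT))$\\
Newton variant & Lipschitz & $O(nd\log T)$\\
\bottomrule
\end{tabular}
\caption{Regret in self-play with first-order feedback. Ranges, diameters, and Lipschitz and smoothness constants are suppressed. The last three rows are proved here and do not assume differentiability.}
\label{tab}
\end{table}

\subsection{Further Related Work}

The use of optimism in games was developed by \citet{RS} and \citet{SALS}. \citet{ALK} and \citet{FAL} derived logarithmic regret from bounds on the squared path length of play. We take the lifting of the strategy set from the latter paper. \citet{SPF} interpret the lifted coordinate as a learning rate, and it plays that role here as well. The recent horizon-independent bounds \citep{LFO,ALM,SP} are stronger than ours in finite games, whose utilities are multilinear.

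Nonsmooth games can be handled in other information models. If players randomize and observe their entire expected payoff function, one can discretize and use results for finite or infinite action sets \citep{DFG,DG}. If one algorithm controls all players, cutting-plane methods apply \citep{NOR}. In our model a player sees only its own supergradient at the profile actually played.

Several of our tools come from online learning. Regret bounds in terms of gradient variation are due to \citet{Chi}, and their dimension-free form requires smoothness \citep{YMJZ}. Exponential weights on a convex body go back to \citet{Cov}; see also \citet{HAK}, who introduced the online Newton step. Second-order corrections combined with a mixture over learning rates appear in Squint \citep{KvE} and in MetaGrad \citep{vEK}, which has logarithmic regret on certain fixed nonsmooth functions. Corrections by the squared prediction error were used by \citet{SL} and \citet{CLW}, and a barrier was combined with the online Newton step by \citet{LWZ}. \citet{Jou} and \citet{YZZ} keep the linearization gap in order to cancel gradient differences of \emph{smooth} functions. Our cancellation holds along the direction of the comparator and uses only concavity.

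\section{No-Regret Learning and Convex Games}

\paragraph{Notation} Logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences. Strategy sets are convex and compact. By passing to the affine hull, we assume that they have nonempty interior and dimension at least one. We write $\osc f=\sup f-\inf f$.

A strategy set $\X$ carries two affine-invariant distances:
\[
\|v\|_\X=\max\{\ip gv:\ \osc_\X\ip g\cdot\le1\},\qquad
\delta_\X(x,x')=\sup_h\Big|\log\frac{h(x')}{h(x)}\Big|\quad(x,x'\in\inte\X).
\]
The supremum is over nonzero affine functions $h$ that are nonnegative on $\X$. The first distance is the norm with unit ball $\X-\X$. The second is Thompson's part metric, which measures multiplicative change. We use the following standard property.

\begin{lemma}\label{lem:metric}
If $f$ is concave or convex on $\inte\X$, then $|f(x)-f(x')|\le(\osc f)\,\delta_\X(x,x')$. In particular, $\|x-x'\|_\X\le\delta_\X(x,x')$.
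\end{lemma}

\subsection{Convex Games}

There are $n$ players. Player $i$ has a strategy set $\X_i$ of dimension at most $d$ and a utility $u_i(x_i,x_{-i})$. Our dynamics play only interior points, so we impose conditions only for interior strategies of the opponents.

\begin{assumption}\label{ass}
There are $B>0$ and $L\ge0$ such that, for every player $i$ and all interior $x_{-i},x'_{-i}$:
\begin{enumerate}
\item (Concavity) $u_i(\cdot,x_{-i})$ is concave on $\X_i$;
\item (Bounded range) $\osc u_i(\cdot,x_{-i})\le B$;
\item (Bounded interaction) $\osc\big(u_i(\cdot,x_{-i})-u_i(\cdot,x'_{-i})\big)\le L\sum_{j\ne i}\delta_{\X_j}(x_j,x_j')$.
\end{enumerate}
\end{assumption}

Gradients need not exist, and supergradients need not be bounded.

\begin{proposition}\label{prop:classes}
Suppose that each utility is concave in the player's own strategy. Then Assumption~\ref{ass} holds in each of the following cases.
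\begin{enumerate}
\item[(a)] Each $u_i$ is $L_0$-Lipschitz in each $x_j$ for $\|\cdot\|_{\X_j}$. Take $B=L_0$ and $L=2L_0$.
\item[(b)] Each $u_i$ takes values in an interval of length $B$ and is convex or concave in $x_j\in\inte\X_j$ for each $j\ne i$. Take $L=2B$.
\item[(c)] As in \citet{FAL}, $\|\nabla_{x_i}u_i\|_\infty\le B_0$ and $\|\nabla_{x_i}u_i(x)-\nabla_{x_i}u_i(x')\|_\infty\le L_0\sum_j\|x_j-x'_j\|_1$. Take $B=B_0D$ and $L=L_0D^2$, where $D$ bounds the $\ell_1$ diameters.
\end{enumerate}
\end{proposition}

\subsection{Applications and Examples of Convex Games}

The following games satisfy Assumption~\ref{ass} and are in general not smooth.

\begin{description}
\item[Zero-Sum Games] Any bounded function that is concave in one player's strategy and convex in the other's falls under case (b).
\item[Robust Games] Each player picks a mixed strategy and receives the minimum of its expected payoff over a set of bounded payoff tables. This utility is concave in each player's strategy separately, so case (b) applies.
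\item[Proportional Allocation] Players split budgets among goods, and $u_i=\sum_k v_{ik}\,x_i[k]/\sum_jx_j[k]$ with $v_{ik}\ge0$. The gradients are unbounded near zero bids, but $u_i$ is bounded and is convex in each opponent's bids. Case (b) applies.
\item[Routing with Kinked Latencies] Players split flow over a network whose latencies are nonnegative, nondecreasing, convex and piecewise linear. Case (a) applies.
\end{description}

\subsection{Online Concave Optimization and No-Regret Learning}

In round $t$, a learner picks $x_t\in\inte\X$ and receives the utility $f_t(x_t)$, where $f_t$ is concave. It observes only an arbitrary supergradient $g_t$ of $f_t$ at $x_t$. Its regret is
\[
\Reg^T=\sup_{x^*\in\X}\sum_{t=1}^T\big(f_t(x^*)-f_t(x_t)\big).
\]
We measure the change of the environment by
\[
V_T=\sum_{t=2}^T\big(\osc(f_t-f_{t-1})\big)^2 .
\]
In a game, player $i$ faces $f_t=u_i(\cdot,x_{-i}^{(t)})$, and we denote its regret by $\Reg_i^T$. The dynamics are \emph{uncoupled}: a player observes neither the strategies nor the utilities of the others. The empirical distribution of play is a coarse correlated equilibrium up to error $\max_i\Reg_i^T/T$.

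Our bounds concern this regret itself. We do not bound the larger, linearized quantity $\sup_{x^*}\sum_t\ip{g_t}{x^*-x_t}$ by $O(\log T)$.

\section{Near-Optimal No-Regret Learning Without Smoothness}

We first analyze a single learner and then turn to games. The proofs are in Appendices~\ref{app:proofs} and~\ref{app:newton}.

\subsection{Setup}

Let $\X\subseteq\R^d$. Following \citet{FAL}, we work on the lifted set
\[
\Xt=\{z=(\lambda,y):\ \lambda\in[0,1],\ y\in\lambda\X\}\subseteq\R^{d+1}.
\]
For $m\ge0$, let $\pi_m$ be the probability density on $\Xt$ given by
\[
\pi_m(\lambda,y)\propto\lambda^{4m}\exp\big(-m\|y/\lambda\|_2^2\big).
\]
For $m=0$ this is the \emph{uniform prior}. We use $m>0$, the \emph{Gaussian prior}, only when $\X$ lies in the Euclidean unit ball. It is then log-concave (Lemma~\ref{lem:gauss}).

Prediction errors are penalized by the Huber function
\[
\varphi(s)=\begin{cases}s^2,&|s|\le1/4,\\ |s|/2-1/16,&|s|>1/4.\end{cases}
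\]
It is convex and $\frac12$-Lipschitz, and $0\le\varphi(s)\le\min\{s^2,|s|/2\}$. Finally, we fix $\beta=10^{-7}$. No attempt is made to optimize constants.

\subsection{Overview of Our Algorithm}

Algorithm~\ref{alg} maintains a concave score $S_t$ on $\Xt$. The linear function $r_t$ gives the point $(\lambda,\lambda x^*)$ the linearized regret against $x^*$, multiplied by $\eta\lambda$. The previous function $r_{t-1}$ serves as the prediction of $r_t$, and each point is penalized for the prediction error \emph{at that point}. The learner plays the normalized center of gravity of the resulting Gibbs density.

\begin{algorithm}[H]
\caption{Lifted Optimistic Center of Gravity (\texttt{LOCG})}\label{alg}
\DontPrintSemicolon
\KwData{Learning rate $\eta$, prior parameter $m$}
Set $S_0\gets0$ and $r_0\gets0$, as functions on $\Xt$\;
\For{$t=1,2,\dots$}{
Let $p_t$ be the density on $\Xt$ proportional to $\pi_m\exp(S_{t-1}+r_{t-1})$\;
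Play $x_t=\E_{p_t}[y]/\E_{p_t}[\lambda]$ and observe $g_t$\;
Set $r_t(\lambda,y)\gets\eta\ip{g_t}{y-\lambda x_t}$\;
Set $S_t\gets S_{t-1}+r_t-\varphi(r_t-r_{t-1})$\;
}
\end{algorithm}

Each $p_t$ is log-concave and its mean is interior to $\Xt$, so $x_t\in\inte\X$. By construction, $\E_{p_t}r_t=0$.

\subsection{Regret Analysis}

The density $p_t$ defines a local norm on gradients,
\[
|g|_t=\frac{\E_{p_t}|\ip g{y-\lambda x_t}|}{\E_{p_t}\lambda}.
\]
The first step bounds the score and the movement of the learner. It makes no assumption on how well the gradients are predicted.

\begin{proposition}[Score and stability]\label{prop:score}
Let $M\ge1$, and suppose that $\eta|g_t|_t\le\beta$ and $r_t\ge-M$ on $\Xt$ for all $t\le T$. Put
\[
\Gamma=(d+1+4m)\log\big(M(T+1)\big)+m+1 .
\]
Then $S_T\le2\Gamma$ on $\Xt$. Moreover, there are numbers $s_t\in[0,1/4]$ with $\sum_{t<T}s_t^2\le C\Gamma$ such that
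\[
|\ip g{x_{t+1}-x_t}|\le s_t\,|g|_t\qquad\text{for all }g\in\R^d\text{ and }t<T.
\]
\end{proposition}

The stability bound is unconditional because the point $z=0$ has score zero, whatever the prediction errors are. The second step converts the score into true regret. Fix $x^*\in\X$, and define
\begin{equation}\label{eq:rho}
\rho_t=f_t(x^*)-f_t(x_t),\qquad \rho_0=0,\qquad Q=\sum_{t=1}^T(\rho_t-\rho_{t-1})^2 .
\end{equation}

\begin{lemma}[Linearization gaps pay for prediction errors]\label{lem:gap}
For every $\lambda\in[0,1]$, with $\kappa=\eta\lambda$,
\[
S_T(\lambda,\lambda x^*)\ge\kappa\sum_{t=1}^T\rho_t-\kappa^2Q .
\]
\end{lemma}

No gradient appears on the right-hand side. Since $\lambda$ is free, we can choose $\kappa$ in hindsight, which gives the following bounds.

\begin{theorem}[Regret bounded by variation in function values]\label{thm:single}
Let $f_1,f_2,\dots$ be any concave functions on $\X$, and let $T\ge1$.
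\begin{enumerate}
\item[(a)] Suppose that $\osc f_t\le B$ for all $t$. Run \texttt{LOCG} with $m=0$ and $\eta=\beta/(2B)$, and put $\Lambda=\log(T+1)$. Then
\[
\sum_{t<T}\delta_\X(x_t,x_{t+1})^2\le Cd\Lambda,\qquad \Reg^T\le C\big(Bd\Lambda+\sqrt{d\Lambda V_T}\big).
\]
\item[(b)] Suppose that $\X$ lies in the Euclidean unit ball and that each $f_t$ is $G$-Lipschitz in $\ell_2$. Run \texttt{LOCG} with $m=d$ and $\eta=\beta\sqrt d/(9G)$, and put $\Lambda=\log(dT+1)$. Then
\[
\sum_{t<T}\|x_{t+1}-x_t\|_2^2\le C\Lambda,\qquad \Reg^T\le C\big(G\sqrt d\,\Lambda+\sqrt{d\Lambda V_T}\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Main Result}

In a game, a player's variation $V_T$ is bounded by the path lengths of its opponents, and Theorem~\ref{thm:single} bounds each of those separately. The learning rates therefore need not depend on $n$, $L$ or $T$.

\begin{theorem}[Detailed version of Theorem~\ref{thm:informal}]\label{thm:main}
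\leavevmode
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{ass} holds and that all players run \texttt{LOCG} as in Theorem~\ref{thm:single}(a). Then for every player $i$ and every $T\ge1$,
\[
\Reg_i^T\le C\,(B+nL)\,d\log(T+1).
\]
Against arbitrary concave utilities of range at most $B$, the same algorithm has regret at most $CB\sqrt{dT\log(T+1)}$.
\item[(b)] Suppose that the strategy sets lie in Euclidean unit balls, that each $u_i(\cdot,x_{-i})$ is concave and $G$-Lipschitz in $\ell_2$, and that item~3 of Assumption~\ref{ass} holds with $\|x_j-x'_j\|_2$ in place of $\delta_{\X_j}(x_j,x_j')$. If all players run \texttt{LOCG} as in Theorem~\ref{thm:single}(b), then
\[
\Reg_i^T\le C\,(G+nL)\,\sqrt d\,\log(dT+1).
\]
\end{enumerate}
\end{theorem}

In zero-sum games, the only parameters left are the dimension and the range of the payoff.

\begin{corollary}[Zero-sum games]\label{cor:zs}
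Let $u:\X_1\times\X_2\to[0,1]$ be concave in its first argument and convex in its second. If both players follow \texttt{LOCG} with $B=1$, their average strategies satisfy
\[
\sup_{x_1}u(x_1,\bar x_2)-\inf_{x_2}u(\bar x_1,x_2)\le\frac{Cd\log(T+1)}T .
\]
\end{corollary}

The powers of $d$ in Theorem~\ref{thm:main} cannot be lowered, even without interaction between the players. This follows from the classical construction of \citet{NY}; we include a short proof.

\begin{proposition}\label{prop:lower}
Consider any algorithm, possibly randomized, that observes supergradients and payoffs. For all $d$ and $T$, there is a one-player game on $[-1,1]^d$ with $B=2$ in which its expected regret is at least $\min\{d,T\}/16$. There is also a one-player game on the Euclidean unit ball with $G=1$ in which its expected regret is at least $\sqrt{\min\{d,T\}}/16$.
\end{proposition}

\subsection{Implementation and Iteration Complexity}\label{sec:impl}

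\texttt{LOCG} stores its history and computes the mean of a log-concave density in every round. We analyze it with exact means and make no claim about its running time. For Lipschitz utilities, we can replace the integral by a few Newton steps.

Let $\Psi$ be a $\nu$-self-concordant barrier for $\Xt$. One with $\nu=d+1$ always exists \citep{LY}. If $\X$ is a polytope with $k$ facets, the logarithmic barrier has $\nu=k+1$. Define $r_t$ as in Algorithm~\ref{alg} with $\eta=1/(20B)$, and put
\[
e_t=r_t-r_{t-1},\qquad H_t=\Psi+\sum_{s<t}\big(e_s^2-r_s\big)-r_{t-1}.
\]
In round $t$, the \emph{Newton variant} starts from its previous point. It takes Newton steps on $H_t$ until it reaches a point $\hat z_t=(\hat\lambda_t,\hat y_t)$ with Newton decrement at most $\varepsilon_t=1/(20t^2)$, and it plays $x_t=\hat y_t/\hat\lambda_t$. The first point $\hat z_1$ is an approximate minimizer of $\Psi$ and is computed once in advance. Since $H_t-\Psi$ is quadratic, the state consists of $O(d^2)$ numbers.

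\begin{theorem}[Newton variant]\label{thm:newton}
Suppose that each $u_i(\cdot,x_{-i})$ is concave and $B$-Lipschitz for $\|\cdot\|_{\X_i}$, and that item~3 of Assumption~\ref{ass} holds with $\|x_j-x'_j\|_{\X_j}$ in place of $\delta_{\X_j}(x_j,x_j')$. If all players follow the Newton variant with barriers of parameter at most $\nu$, then
\[
\Reg_i^T\le\big(60B+45(n-1)L\big)(\nu+d)\log(T+1).
\]
Round $t$ takes $O(\log\log(t+2))$ Newton steps. Against arbitrary $B$-Lipschitz concave utilities, the regret is at most $CB\sqrt{(\nu+d)T\log(T+1)}$.
\end{theorem}

\section{Conclusions}

Logarithmic regret in convex games does not require predictable gradients. It is enough that the utilities themselves change little when the opponents move little, because concavity compensates for the remaining prediction error. The cost of dropping smoothness is a polynomial dependence on the dimension, which we determined up to a logarithm.

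We leave three questions open. Can the factor $\log T$ be removed in nonsmooth games, as it has been in finite ones? What is the optimal dependence on the number of players? Can the bounds for unbounded gradients and for Euclidean games be attained with Newton-type updates?

\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Preliminary Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
We may assume that $f$ is concave. Let $s>\delta_\X(x,x')$ and $w=(x'-e^{-s}x)/(1-e^{-s})$. Every nonzero affine $h\ge0$ on $\X$ has $h(w)>0$, so $w\in\inte\X$ by separation. Concavity gives
\[
f(x')\ge e^{-s}f(x)+(1-e^{-s})f(w)\ge f(x)-s\osc f .
\]
Let $s\downarrow\delta_\X(x,x')$ and exchange $x$ and $x'$. The last claim is the case of linear $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
For (a) and (b), change the opponents' strategies one at a time. By Lemma~\ref{lem:metric}, changing $x_j$ to $x'_j$ changes $u_i$ pointwise by at most $L_0\delta_{\X_j}(x_j,x'_j)$ in case (a), and by at most $B\delta_{\X_j}(x_j,x'_j)$ in case (b). The oscillation of a function is at most twice its supremum norm. In case (a) the range is at most $L_0$, because $\X_i$ has diameter one in $\|\cdot\|_{\X_i}$.

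For (c), the oscillation of a function on $\X_i$ is at most $D$ times the largest $\ell_\infty$ norm of its gradient. Apply this to $u_i(\cdot,x_{-i})$ and to $u_i(\cdot,x_{-i})-u_i(\cdot,x'_{-i})$, and use $\|v\|_1\le D\|v\|_{\X_j}$ together with Lemma~\ref{lem:metric}.
\end{proof}

\subsection{Log-Concave Densities}

We use two published inequalities. First, let $p$ be a log-concave density and $Y$ an affine function, and let $\|\cdot\|_k$ denote the $L^k(p)$ norm in this subsection. Then \citep[Theorem~5.22]{LV}
\begin{equation}\label{eq:moments}
\|Y\|_k\le2k\,\|Y\|_1\qquad(k=1,2,\dots).
\end{equation}
Second, let $p\propto e^{-\Phi-U}$ on a convex set, where $\Phi$ has a positive definite Hessian and $U$ is convex. The inequality of \citet{BL} gives
\begin{equation}\label{eq:BL}
\operatorname{Var}_p(Y)\le\E_p\big[\nabla Y^\top(\nabla^2\Phi)^{-1}\nabla Y\big].
\end{equation}

\begin{lemma}\label{lem:tilt}
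Let $p$ be log-concave, let $Y$ be affine, and put $a=\E_p|Y|$.
\begin{enumerate}
\item[(i)] Suppose that $a\le1/100$, and let $p'\propto pe^h$ with $|h|\le2|Y|$. Then for every affine $w$,
\[
|\E_{p'}w-\E_pw|\le100a\,\E_p|w|,\qquad \E_{p'}|w|\le(1+100a)\,\E_p|w| .
\]
\item[(ii)] If $a\le3\beta$, then $\log\E_pe^{Y-\varphi(Y)}\le\E_pY-a^2/4$.
\item[(iii)] If $\E_pY=0$ and $a\le1$, then $\log\E_pe^Y\ge a^2/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\le1/100$, \eqref{eq:moments} and $k!\ge(k/e)^k$ give $\E_pe^{8|Y|}\le\sum_{k\ge0}(16ea)^k\le2$.

(i) By H\"older's inequality,
\[
\|e^h-1\|_2\le2\|Y\|_4\,\|e^{2|Y|}\|_4\le16\cdot2^{1/4}a\le20a .
\]
Hence $\E_pe^h\ge4/5$, and $\|p'/p-1\|_2=\|e^h-\E_pe^h\|_2/\E_pe^h\le25a$. Apply Cauchy--Schwarz to $w$ and to $|w|$, and use $\|w\|_2\le4\|w\|_1$.

(ii) For every real $s$,
\[
e^{s-\varphi(s)}\le1+s-s^2/2+100|s|^3e^{|s|}.
\]
For $|s|\le1/4$, Taylor's theorem gives $e^{s-s^2}\le1+s-s^2/2+2|s|^3$. For $|s|>1/4$, the left side is at most $e^{|s|}\le64|s|^3e^{|s|}$, while $1+s-s^2/2\ge-18|s|^3$. This proves the display. Next,
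\[
\E_p\big[|Y|^3e^{|Y|}\big]\le\|Y\|_6^3\,\|e^{|Y|}\|_2\le(12a)^3\,2^{1/8}\le2000a^3,
\]
and $\E_pY^2\ge a^2$. Therefore $\E_pe^{Y-\varphi(Y)}\le1+\E_pY-a^2/2+2\cdot10^5a^3\le1+\E_pY-a^2/4$. Now use $\log\xi\le\xi-1$.

(iii) We have $e^s\ge1+s+(s^+)^2/2$ and $\E_pY^+=a/2$. So $\E_pe^Y\ge1+a^2/8\ge e^{a^2/16}$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $\X$ lies in the Euclidean unit ball and $m>0$, then $\pi_m$ is log-concave, and $|g|_t\le9\|g\|_2/\sqrt m$ for all $g$ and $t$, where $\|g\|_2$ is the Euclidean norm.
\end{lemma}

\begin{proof}
Let $\Phi=m(\|y\|_2^2/\lambda^2-4\log\lambda)$ and $x=y/\lambda$. The second derivative of $\Phi$ in the direction $(\alpha,v)$ is
\[
\frac m{\lambda^2}\Big(2\|v-2\alpha x\|_2^2+(4-2\|x\|_2^2)\alpha^2\Big)\ge\frac{2m}{\lambda^2}\Big(\|v-2\alpha x\|_2^2+\alpha^2\Big).
\]
So $\Phi$ is strictly convex. The function $Y=\ip g{y-\lambda x_t}$ has mean zero under $p_t$. Its derivative in the direction $(\alpha,v)$ satisfies
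\[
\ip g{v-\alpha x_t}^2\le\|g\|_2^2\big(\|v-2\alpha x\|_2+3|\alpha|\big)^2\le10\|g\|_2^2\big(\|v-2\alpha x\|_2^2+\alpha^2\big).
\]
Thus $\nabla Y^\top(\nabla^2\Phi)^{-1}\nabla Y\le5\|g\|_2^2\lambda^2/m$. By \eqref{eq:BL}, and by \eqref{eq:moments} applied to $\lambda$, we get $\E_{p_t}Y^2\le80\|g\|_2^2(\E_{p_t}\lambda)^2/m$.
\end{proof}

\subsection{Score and Stability: Proof of Proposition~\ref{prop:score}}

Let $e_t=r_t-r_{t-1}$, and let $q_t\propto\pi_me^{S_t}$. All $p_t$ and $q_t$ are log-concave, and
\begin{equation}\label{eq:steps}
q_t\propto p_t\,e^{e_t-\varphi(e_t)},\qquad p_{t+1}\propto q_t\,e^{r_t}.
\end{equation}
Define
\[
a_t=\E_{p_t}|e_t|,\qquad b_t=\E_{p_{t+1}}\big|r_t-\E_{p_{t+1}}r_t\big|,\qquad b_0=0 .
\]

\paragraph{Step 1: each update is small.} By hypothesis, $\E_{p_t}|r_t|\le\eta|g_t|_t\le\beta$. We show by induction that $\E_{p_t}|r_{t-1}|\le2\beta$. This is clear for $t=1$. If it holds at time $t$, then $a_t\le3\beta$. Applying Lemma~\ref{lem:tilt}(i) to the first update in \eqref{eq:steps} gives $\E_{q_t}|r_t|\le1.1\beta$. Applying it to the second gives $\E_{p_{t+1}}|r_t|\le2\beta$, which completes the induction. The same two applications show that
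\begin{equation}\label{eq:small}
a_t\le3\beta,\qquad b_t\le4\beta,\qquad \E_{p_{t+1}}|w|\le2\,\E_{p_t}|w|\quad\text{for every affine }w.
\end{equation}

\paragraph{Step 2: the potential decreases.} Let $W_t=\int\pi_me^{S_t}$, so that $W_0=1$. Writing both integrals with respect to $p_t$ gives
\[
\frac{W_t}{W_{t-1}}=\frac{\E_{p_t}e^{e_t-\varphi(e_t)}}{\E_{p_t}e^{-r_{t-1}}}.
\]
By Lemma~\ref{lem:tilt}(ii), the logarithm of the numerator is at most $\E_{p_t}e_t-a_t^2/4$. By Lemma~\ref{lem:tilt}(iii), the logarithm of the denominator is at least $-\E_{p_t}r_{t-1}+b_{t-1}^2/16$. Since $\E_{p_t}(e_t+r_{t-1})=\E_{p_t}r_t=0$, summing over $t$ yields
\begin{equation}\label{eq:upper}
\log W_T\le-\sum_{t=1}^T\Big(\frac{a_t^2}4+\frac{b_{t-1}^2}{16}\Big).
\end{equation}

\paragraph{Step 3: the potential dominates the score.} Since $r_t+M\ge0$ for all $t\ge0$,
\[
\varphi(e_t)\le\tfrac12|e_t|\le\tfrac12(r_t+M)+\tfrac12(r_{t-1}+M).
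\]
Summing gives $S_T\ge-M(T+1)$ on $\Xt$. Fix $z^*\in\Xt$, put $\theta=1/(M(T+1))\le1/2$, and map each $z\in\inte\Xt$ to $z'=(1-\theta)z^*+\theta z$. Concavity gives $S_T(z')\ge(1-\theta)S_T(z^*)-1$. Also $\pi_m(z')\ge\theta^{4m}e^{-m}\pi_m(z)$, because $\lambda'\ge\theta\lambda$ and, when $m>0$, $\|y'/\lambda'\|_2\le1$. The map has Jacobian $\theta^{d+1}$. Integrating over its image gives
\begin{equation}\label{eq:lower}
\log W_T\ge(1-\theta)S_T(z^*)-\Gamma .
\end{equation}
By \eqref{eq:upper}, $\log W_T\le0$, so $S_T(z^*)\le2\Gamma$. Taking $z^*=0$, where $S_T$ vanishes, gives
\begin{equation}\label{eq:energy}
\sum_{t=1}^T\Big(\frac{a_t^2}4+\frac{b_{t-1}^2}{16}\Big)\le\Gamma .
\end{equation}

\paragraph{Step 4: movement.} The density $q_t$ is proportional to $p_{t+1}\exp(-(r_t-\E_{p_{t+1}}r_t))$. Apply Lemma~\ref{lem:tilt}(i) from $p_t$ to $q_t$, and again from $p_{t+1}$ to $q_t$. With \eqref{eq:small}, this gives, for every affine $w$,
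\[
|\E_{p_{t+1}}w-\E_{p_t}w|\le200(a_t+b_t)\,\E_{p_t}|w| .
\]
The choice $w=\lambda$ shows that $\E_{p_{t+1}}\lambda\ge\frac12\E_{p_t}\lambda$. Now take $w=\ip g{y-\lambda x_t}$. Its mean under $p_t$ is zero, and its mean under $p_{t+1}$ is $\ip g{x_{t+1}-x_t}\,\E_{p_{t+1}}\lambda$. Hence
\[
|\ip g{x_{t+1}-x_t}|\le s_t|g|_t,\qquad s_t=400(a_t+b_t).
\]
By \eqref{eq:small}, $s_t\le1/4$. Finally, $(a_t+b_t)^2\le20(a_t^2/4+b_t^2/16)$, so \eqref{eq:energy} gives $\sum_{t<T}s_t^2\le C\Gamma$. \qed

\subsection{Regret Bounded by Variation in Function Values}

Fix $x^*\in\X$ and recall \eqref{eq:rho}. Let $\ell_t=\ip{g_t}{x^*-x_t}$, and let $\gamma_t=\ell_t-\rho_t$ be the linearization gap. Put $\ell_0=\gamma_0=0$. By concavity, $\gamma_t\ge0$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $r_t(\lambda,\lambda x^*)=\kappa\ell_t$. Since $\varphi$ is $\frac12$-Lipschitz and $\varphi(s)\le s^2$,
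\[
\varphi\big(\kappa(\ell_t-\ell_{t-1})\big)\le\kappa^2(\rho_t-\rho_{t-1})^2+\frac\kappa2(\gamma_t+\gamma_{t-1}).
\]
The penalties therefore sum to at most $\kappa^2Q+\kappa\sum_t\gamma_t$. Subtracting this from $\kappa\sum_t\ell_t$ leaves $\kappa\sum_t\rho_t-\kappa^2Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Suppose for the moment that the hypotheses of Proposition~\ref{prop:score} hold. With Lemma~\ref{lem:gap}, it gives $\sum_t\rho_t\le2\Gamma/\kappa+\kappa Q$ for all $\kappa\in(0,\eta]$. The choice $\kappa=\min\{\eta,\sqrt{2\Gamma/Q}\}$ yields
\begin{equation}\label{eq:reg}
\sum_{t=1}^T\rho_t\le\frac{2\Gamma}\eta+3\sqrt{\Gamma Q}.
\end{equation}
For $t\ge2$,
\[
\rho_t-\rho_{t-1}=\big[(f_t-f_{t-1})(x^*)-(f_t-f_{t-1})(x_t)\big]+\big[f_{t-1}(x_{t-1})-f_{t-1}(x_t)\big].
\]
Consequently,
\begin{equation}\label{eq:Q}
Q\le\rho_1^2+2V_T+2\sum_{t<T}\big(f_t(x_{t+1})-f_t(x_t)\big)^2 .
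\end{equation}

(a) Let $h$ be affine and nonnegative on $\X$, with gradient $g$. The function $\ip g{y-\lambda x_t}$ has mean zero under $p_t$ and is at least $-\lambda h(x_t)$. Its mean absolute value is twice the mean of its negative part, so
\begin{equation}\label{eq:local}
|g|_t\le2h(x_t).
\end{equation}
By concavity, $h(x)=B+\ip{g_t}{x-x_t}\ge B+f_t(x)-f_t(x_t)\ge0$ on $\X$. Hence $|g_t|_t\le2B$ and $r_t\ge-\eta B\ge-1$. So Proposition~\ref{prop:score} applies with $M=1$ and $\Gamma\le Cd\Lambda$.

For every nonzero affine $h\ge0$, that proposition and \eqref{eq:local} give $|h(x_{t+1})/h(x_t)-1|\le2s_t\le1/2$. Thus $\delta_\X(x_t,x_{t+1})\le4s_t$, which proves the path-length bound. By Lemma~\ref{lem:metric} and \eqref{eq:Q}, $Q\le2V_T+CB^2\Gamma$. Substitute this into \eqref{eq:reg}.

(b) A supergradient at an interior point has $\|g_t\|_2\le G$. Lemma~\ref{lem:gauss} gives $\eta|g_t|_t\le\beta$, and $r_t\ge-2\eta G\ge-\sqrt d$. So Proposition~\ref{prop:score} applies with $M=\sqrt d$, and $d\le\Gamma\le Cd\Lambda$.

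By Lemma~\ref{lem:gauss} again, $\|x_{t+1}-x_t\|_2\le9s_t/\sqrt d$. The squared path length is therefore at most $C\Gamma/d\le C\Lambda$. By \eqref{eq:Q}, $Q\le2V_T+CG^2\Gamma/d$. Now \eqref{eq:reg} gives $\sum_t\rho_t\le C(G\Gamma/\sqrt d+\sqrt{\Gamma V_T})$.
\end{proof}

\subsection{Main Result: Proof of Theorem~\ref{thm:main}}

(a) Put $\Lambda=\log(T+1)$. By Assumption~\ref{ass}, Cauchy--Schwarz, and the path-length bound of each opponent, the variation faced by player $i$ satisfies
\begin{equation}\label{eq:V}
V_T\le L^2(n-1)\sum_{j\ne i}\sum_{t<T}\delta_{\X_j}\big(x_j^{(t)},x_j^{(t+1)}\big)^2\le CL^2n^2d\Lambda .
\end{equation}
Substitute this into Theorem~\ref{thm:single}(a). Against an adversary, $V_T\le4B^2T$. This gives the stated bound when $d\Lambda\le T$. Otherwise the trivial bound $\Reg^T\le BT$ suffices.

(b) Put $\Lambda=\log(dT+1)$. The same argument with Euclidean distances gives $V_T\le CL^2n^2\Lambda$. Substitute this into Theorem~\ref{thm:single}(b). \qed

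\begin{proof}[Proof of Corollary~\ref{cor:zs}]
Proposition~\ref{prop:classes}(b) applies with $B=1$ and $L=2$. By Jensen's inequality, the duality gap is at most $(\Reg_1^T+\Reg_2^T)/T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k=\min\{d,T\}$, draw $\sigma\in\{-1,1\}^k$ uniformly, and set $f(x)=\min_{j\le k}\sigma_jx[j]$. The maximum of $f$ is $1$ on the cube and $1/\sqrt k$ on the ball.

At a point $x$, scan the indices in order of decreasing $|x[j]|$, with ties broken by index. Stop at the first $j$ with $\sigma_jx[j]\le0$. This index attains the minimum, and the feedback is the gradient of its term. If the scan never stops, use the first minimizing index. In both cases the feedback and the payoff are determined by $x$ and the signs scanned.

Reveal all scanned signs to the algorithm. The other signs remain uniform. Each newly scanned sign stops the scan with probability at least $1/2$, so a round reveals at most two new signs in expectation. By Markov's inequality, before any round $t\le\lceil k/4\rceil$ some sign is still unrevealed with probability at least $1/2$. In that event, $f(x_t)\le0$ with probability at least $1/2$. No round has negative regret against the maximizer, so the expected regret is at least $(k/16)\max f$. Some fixed $\sigma$ attains this bound.
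\end{proof}

\section{Implementation via Newton's Method}\label{app:newton}

This appendix proves Theorem~\ref{thm:newton}. We first consider one learner who faces arbitrary concave functions that are $B$-Lipschitz for $\|\cdot\|_\X$.

\subsection{Self-Concordant Barriers}

Let $\|v\|_z^2=v^\top\nabla^2\Psi(z)v$, and let $D(z',z)$ be the Bregman divergence of $\Psi$. We use the following facts \citep[Chapter~2]{NN}, where $z$ and $z'$ are interior points of $\Xt$.
\begin{enumerate}
\item[(S1)] If $\|v\|_z\le1$, then $z\pm v\in\Xt$.
\item[(S2)] With $\tau=\|z'-z\|_z$, we have $D(z',z)\ge\tau-\log(1+\tau)\ge\tau^2/(2+2\tau)$.
\item[(S3)] $\Psi((1-\theta)z^*+\theta z)\le\Psi(z)+\nu\log(1/\theta)$ for $z^*\in\Xt$ and $\theta\in(0,1]$.
\item[(S4)] Let $H$ be $\Psi$ plus a convex quadratic, with Newton decrement $\varepsilon\le1/4$ at $z$. Then the minimizer of $H$ is within $2\varepsilon$ of $z$ in $\|\cdot\|_z$, and one Newton step reduces the decrement to at most $2\varepsilon^2$.
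\end{enumerate}
Write $x(z)=y/\lambda$. Let $N$ be the norm $N(v)=\max\{|c(v)|:\ c\text{ linear},\ |c|\le1\text{ on }\Xt\}$.

\begin{lemma}\label{lem:barrier}
We have $N(v)\le\|v\|_z$ and $\|x(z')-x(z)\|_\X\le2\|z'-z\|_z$. Moreover,
\[
D(z',z)\ge\frac{N(z'-z)^2}6,\qquad D(z',z)\ge\frac{\|x(z')-x(z)\|_\X^2}{12}.
\]
\end{lemma}

\begin{proof}
The first claim follows from (S1). Let $\tau=\|z'-z\|_z$, and let $h:\X\to[0,1]$ be affine. The linear functions $\lambda$ and $c=\lambda h(y/\lambda)$ are nonnegative on $\Xt$. So (S1) gives $|\lambda'-\lambda|\le\tau\lambda$ and $|c(z')-c(z)|\le\tau c(z)\le\tau\lambda$. Therefore
\[
h(x(z'))-h(x(z))=\frac{c(z')-c(z)}\lambda+h(x(z'))\frac{\lambda-\lambda'}\lambda\le2\tau ,
\]
which is the second claim. The last two claims follow from (S2), because $\tau^2/(2+2\tau)$ is increasing, $N(z'-z)\le\min\{\tau,2\}$, and $\frac12\|x(z')-x(z)\|_\X\le\min\{\tau,\frac12\}$.
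\end{proof}

\subsection{Proof of Theorem~\ref{thm:newton}}

Since $x_t$ is interior, $|\ip{g_t}v|\le B\|v\|_\X$. Hence $|r_t|\le1/20$ and $|e_t|\le1/10$ on $\Xt$. Define
\[
F_t=\Psi+\sum_{s\le t}(e_s^2-r_s),\qquad w_t=\arg\min F_t,\qquad z_t=\arg\min H_t,\qquad \Gamma=(\nu+d)\log(T+1).
\]
By (S4) and Lemma~\ref{lem:barrier}, $\|x(z_t)-x_t\|_\X\le4\varepsilon_t$. Thus $|r_t(z_t)|\le\varepsilon_t/5$, and $\sum_t|r_t(z_t)|\le1/50$.

\paragraph{One round.} Let $\Delta=w_t-z_t$. We have $F_t\ge H_t-e_t$ and $H_t-e_t=F_{t-1}-r_t$. The optimality of $z_t$ and of $w_{t-1}$ gives
\begin{equation}\label{eq:round}
F_t(w_t)\ge F_{t-1}(w_{t-1})+D(z_t,w_{t-1})+D(w_t,z_t)+\sum_{s<t}e_s(\Delta)^2-e_t(\Delta)-r_t(z_t).
\end{equation}
By John's theorem, there are linear coordinates on $\R^{d+1}$ in which $\|v\|_2\le N(v)\le\sqrt{d+1}\,\|v\|_2$. In these coordinates, view $e_t$ as a vector, so that $\|e_t\|_2^2\le(d+1)/100$. Let $A_t=I/20+\sum_{s\le t}e_se_s^\top$. By Lemma~\ref{lem:barrier},
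\[
\tfrac12D(w_t,z_t)\ge N(\Delta)^2/12\ge e_t(\Delta)^2+\|\Delta\|_2^2/20 .
\]
It follows that
\[
\tfrac12D(w_t,z_t)+\sum_{s<t}e_s(\Delta)^2-e_t(\Delta)\ge\Delta^\top A_t\Delta-e_t^\top\Delta\ge-\tfrac14e_t^\top A_t^{-1}e_t .
\]
Next, $e_t^\top A_t^{-1}e_t=1-\det A_{t-1}/\det A_t\le\log(\det A_t/\det A_{t-1})$. By the AM--GM inequality for the eigenvalues of $A_T$, these terms sum to at most $(d+1)\log(T+1)$.

\paragraph{All rounds.} Put $E=\sum_{t\le T}\big(D(z_t,w_{t-1})+D(w_t,z_t)\big)$ and $R=\sum_{t\le T}(r_t-e_t^2)$, so that $F_T=\Psi-R$. Summing \eqref{eq:round} shows that every interior $z$ satisfies
\[
R(z)+\frac E2\le\Psi(z)-\Psi(w_0)+\frac{d+1}4\log(T+1)+\frac1{50}.
\]
Given $z^*\in\Xt$, take $z=(1-\theta)z^*+\theta w_0$ with $\theta=1/(T+1)$. The function $R$ is concave and $\osc R\le T/9$, so $R(z)\ge R(z^*)-1/9$. With (S3), we obtain
\begin{equation}\label{eq:master}
R(z^*)+E/2\le\Gamma\qquad\text{for all }z^*\in\Xt .
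\end{equation}

\paragraph{Path length.} Taking $z^*=0$ gives $E\le2\Gamma$. Pass from $x_t$ to $x_{t+1}$ through $x(z_t)$, $x(w_t)$ and $x(z_{t+1})$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:path}
\sum_{t<T}\|x_{t+1}-x_t\|_\X^2\le36E+192\sum_t\varepsilon_t^2\le73\Gamma .
\end{equation}

\paragraph{Regret.} Fix $x^*$ and use the quantities $\ell_t,\rho_t,\gamma_t,Q$ of Appendix~\ref{app:proofs}. Here $0\le\gamma_t\le2B$, so $(\gamma_t-\gamma_{t-1})^2\le2B(\gamma_t+\gamma_{t-1})$. For $\kappa=\eta\lambda\in(0,\eta]$, inequality \eqref{eq:master} at $(\lambda,\lambda x^*)$ gives
\[
\sum_t\ell_t\le\frac\Gamma\kappa+\kappa\sum_t(\ell_t-\ell_{t-1})^2\le\frac\Gamma\kappa+2\kappa Q+8B\kappa\sum_t\gamma_t .
\]
Since $8B\kappa\le1$, it follows that $\sum_t\rho_t\le\Gamma/\kappa+2\kappa Q$. Optimizing over $\kappa$ gives $\sum_t\rho_t\le20B\Gamma+3\sqrt{\Gamma Q}$. By \eqref{eq:Q} and \eqref{eq:path}, $Q\le2V_T+147B^2\Gamma$. Hence
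\[
\Reg^T\le60B\Gamma+5\sqrt{\Gamma V_T}.
\]
In self-play, the argument of \eqref{eq:V} with \eqref{eq:path} gives $V_T\le73(n-1)^2L^2\Gamma$, which yields the stated bound. Against an adversary, use $V_T\le4B^2T$ and $\Reg^T\le BT$ as before.

\paragraph{Number of Newton steps.} We have $H_{t+1}-H_t=e_t^2-r_t-e_t$. The derivative of this difference at $\hat z_t$ is a linear function bounded on $\Xt$ by $\frac2{100}+\frac1{20}+\frac1{10}=0.17$. By Lemma~\ref{lem:barrier}, its dual local norm is also at most $0.17$. Since $\nabla^2H_{t+1}\succeq\nabla^2H_t\succeq\nabla^2\Psi$, the Newton decrement of $H_{t+1}$ at $\hat z_t$ is at most $\varepsilon_t+0.17<1/4$. By (S4), $O(\log\log(t+2))$ Newton steps reduce it to $\varepsilon_{t+1}$. \qed

\end{document}
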